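\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thr}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{con}{Corollary}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{center}\Large
The inverse problem of constructive approximation\\ for infinite-dimensional subspaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By Bernstein's theorem, every sequence decreasing to zero is the sequence of best polynomial approximations of some function. We solve the problem of whether this remains true for an arbitrary increasing system of closed subspaces of a Banach space. The answer is negative. In every $L_p$, $p\ne2$, and in uniformly convex spaces arbitrarily close to Hilbert space, the theorem fails even for the sequence $n^{-r}$. In contrast, it holds in $\ell_p$, $1<p<\infty$. We also describe, up to an absolute constant, the sequences for which it holds in all spaces, and we show that the best constant in Konyagin's two-sided version lies in $(1,3]$.
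\end{abstract}

\section{Introduction}

{\sf History of the question.}
To show that an embedding theorem is sharp, one needs a function with prescribed constructive characteristics. Thus B.~V.~Simonov and S.~Yu.~Tikhonov \cite{ST} prove necessity in their criteria for the Lipschitz and Weyl--Nikol'skii classes by building individual functions from a given majorant $\omega$ or a given sequence $\e$. The basic question behind such constructions is the inverse problem of approximation theory: which sequences occur as sequences of best approximations?

Let $X$ be a real Banach space. A {\it chain} is a sequence $Y_1\subsetneq Y_2\subsetneq\cdots$ of closed linear subspaces of $X$. Put
$$E_n(x)=\inf\{\|x-y\|:\ y\in Y_n\}.$$
Unless stated otherwise, $\e=\{\e_n\}$ strictly decreases to zero. We say that the chain {\it realizes} $\e$ if
\begin{equation}\label{B}
E_n(x)=\e_n,\qquad n\in\mathbf N,
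\end{equation}
for some $x\in X$. This is known to be so in the following cases.

\smallskip
(A) All $Y_n$ are finite-dimensional (S.~N.~Bernstein, 1938, \cite{Be}; see \cite{Ti} for general $X$).

(B) $X$ is a Hilbert space (I.~S.~Tyuremskikh, 1964, \cite{Ty}).

(C) $\e_n>\sum_{k>n}\e_k$ for all large $n$ (P.~A.~Borodin, 2006, \cite{Bo}; see also \cite{AP1}).

\smallskip
Result (A) is often called the lethargy theorem. Its proof rests on compactness, which is lost when the subspaces are infinite-dimensional. Such subspaces are common: examples are entire functions of exponential type, and the angles that accompany mixed moduli of smoothness \cite{PST}.

{\it Bernstein's problem} asks whether every chain in every Banach space realizes every $\e$; see \cite{Bo}, \cite{Ko}. If equal neighbouring terms are allowed, reflexivity is necessary (V.~N.~Nikol'skii \cite{Ni}), because a distance need not be attained. This obstruction is absent for strictly decreasing sequences. As far as we know, no counterexample with such a sequence, and none in a reflexive space, has been available. The closest general result is due to S.~V.~Konyagin \cite{Ko}: there is always an $x$ with
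\begin{equation}\label{K}
\e_n\le E_n(x)\le 8\e_n,\qquad n\in\mathbf N.
\end{equation}
A.~G.~Aksoy and Q.~Peng \cite{AP1} replaced $8$ by $4$. An affirmative answer for reflexive spaces was claimed in the preprint \cite{AP2}; that claim is incompatible with Theorem 1 below.

\smallskip\noindent
{\sf The problem setting and the structure of the paper.}
We answer Bernstein's problem in the negative, and then study the spaces and sequences for which (\ref{B}) can still be solved. The theorems are stated in Section 2. Section 3 proves the existence statements and Section 4 constructs the counterexamples. Corollaries and remarks follow in Sections 5 and 6.

\section{Existence theorems and counterexamples}

We write $L_p=L_p[0,2\pi]$. As in \cite{ST}, $L_\infty$ denotes the space of continuous $2\pi$-periodic functions.

\begin{thr}
Let $\e_n-\e_{n+1}=O(\e_n^{1+\sigma})$ for some $\sigma>0$; for example, $\e_n=n^{-r}$, $r>0$.
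\\
{\bf I.} If $1\le p\le\infty$ and $p\ne2$, then there is a chain in $L_p$ such that no $f\in L_p$ satisfies $E_n(f)=\e_n$ for all large $n$.
\\
{\bf II.} For every $\delta>0$ such a chain, with dense union, also exists in $\ell_2$ equipped with a suitable uniformly convex norm satisfying $\|x\|_2\le\|x\|\le(1+\delta)\|x\|_2$.
\end{thr}

Whether a sequence is realized by all chains is governed by the quantity
$$\gamma(\e)=\limsup_{N\to\infty}\ \frac1{\e_N}\,\min_{n\le N-2}(\e_n-\e_{n+1}).$$
In the next two theorems $c>0$ is an absolute constant.

\begin{thr}
{\bf I.} If $\gamma(\e)>2$, then every chain in every Banach space realizes $\e$.
\\
{\bf II.} If $\gamma(\e)<c$, then some chain in $L_\infty$ does not realize $\e$.
\end{thr}

\begin{thr}
{\bf I.} For every chain and every non-increasing sequence $\e$ of positive numbers tending to zero, there is an $x$ with $\e_n\le E_n(x)\le3\e_n$ for all $n$.
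\\
{\bf II.} If $\e_{n+1}/\e_n\to1$, then there is a chain in $L_\infty$ such that no $f$ satisfies $\e_n\le E_n(f)\le(1+c)\e_n$ for all large $n$.
\end{thr}

Nevertheless, the solvability of (\ref{B}) does not characterize Hilbert space.

\begin{thr}
If $1<p<\infty$, then every chain in $\ell_p$ realizes every $\e$.
\end{thr}

\section{Proof of the existence statements}

Each $E_n$ is a seminorm with $E_n(x)\le\|x\|$. Adding an element of $Y_n$ to $x$ does not change $E_m(x)$ for $m\ge n$. Fix $v_n\in Y_{n+1}$ with $E_n(v_n)=1$. By continuity,
\begin{equation}\label{push}
E_n(x)\le a\quad\Longrightarrow\quad E_n(x+tv_n)=a\ \text{ for some }t\in[0,2a].
\end{equation}
The first lemma is the well-known finite version of the problem.

\begin{lemma}\label{fin}
Let $a_M>\dots>a_{N-1}>0$ and $\delta>0$. There is $x\in Y_N$ with $E_n(x)=a_n$ for $M\le n<N$ and $\|x\|<a_M+\delta$.
\end{lemma}
{\em Proof.} Start with $x=a_{N-1}v_{N-1}$. If $x$ has the required values at the indices greater than $n$, subtract an element of $Y_{n+1}$ to make $\|x\|<a_n$, and apply (\ref{push}). At the end subtract a suitable element of $Y_M$. \hfill$\Box$

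\begin{lemma}\label{comp}
Let $K$ be compact and $a<b$. There is a compact set $K'\subset K+Y_n$, lying in the ball $\|y\|\le b$, such that every $y\in K$ with $E_n(y)\le a$ is congruent modulo $Y_n$ to a point of $K'$.
\end{lemma}
{\em Proof.} Put $\delta=(b-a)/2$. Take a finite $\delta$-net $\{y_i\}$ in $\{y\in K:E_n(y)\le a\}$ and $w_i\in Y_n$ with $\|y_i-w_i\|\le a+\delta$. Intersect $\bigcup_i(K-w_i)$ with the ball. \hfill$\Box$

\medskip
In the next two proofs we use indices $1=N_0<N_1<\cdots$ and numbers $h_k$ such that
\begin{equation}\label{hk}
\e_{N_k}<h_k<\e_{N_k-1},\qquad \e_{N_{k-1}}+h_k<h_{k-1}-h_k\qquad(k\ge1).
\end{equation}
They are chosen inductively, starting from any $h_0>\e_1$. One may take for $N_k$ any sufficiently large index at which $\e$ drops, and $h_k$ may be arbitrarily close to $\e_{N_k}$.

\begin{center}{\bf Proof of Theorem 3, part I.}\end{center}

For $N_{k-1}\le n<N_k$ choose strictly decreasing numbers $a_n$ slightly larger than $\e_n+h_k$. By (\ref{hk}) and Lemma \ref{fin}, we can arrange that $a_n+h_k\le3\e_n$ and find $x_k\in Y_{N_k}$ with
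$$E_n(x_k)=a_n\quad(N_{k-1}\le n<N_k),\qquad \|x_k\|\le h_{k-1}-h_k.$$
Let $x=\sum_kx_k$. For $n$ in the $k$-th block we have $\sum_{i<k}x_i\in Y_n$ and $\|\sum_{i>k}x_i\|\le h_k$. Hence $|E_n(x)-a_n|\le h_k$, which gives the assertion. \hfill$\Box$

\begin{center}{\bf Proof of Theorem 2, part I.}\end{center}

Since $\gamma(\e)>2$, we can require in addition to (\ref{hk}) that
\begin{equation}\label{gap}
\e_n-\e_{n+1}>2h_k,\qquad n\le N_k-2.
\end{equation}
We claim that there is a compact set $K_k\subset Y_{N_k}$, lying in the ball of radius $h_{k-1}-h_k$, with the following property. Whenever $\|z\|\le h_k$, some $y\in K_k$ satisfies
$$E_n(y+z)=\e_n,\qquad N_{k-1}\le n<N_k.$$

We impose these equalities in decreasing order of $n$. For $n=N_k-1$ we have $E_n(z)<\e_n$, so the segment $[0,2\e_n]v_n$ suffices by (\ref{push}). Suppose that a compact set $K\subset Y_{N_k}$, independent of $z$, suffices for the indices greater than $n$. The corresponding $y\in K$ satisfies
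$$E_{n+1}(y)\le\e_{n+1}+h_k<\e_n-h_k$$
by (\ref{gap}). By Lemma \ref{comp}, $y$ is congruent modulo $Y_{n+1}$ to a point $y'$ of a fixed compact set $K'\subset Y_{N_k}$, with $\|y'\|\le\e_n-h_k$. Then $E_n(y'+z)\le\e_n$, and so $K'+[0,2\e_n]v_n$ suffices for the index $n$ as well. When $n=N_{k-1}$ has been reached, $E_n(y)\le\e_n+h_k<h_{k-1}-h_k$. One more application of Lemma \ref{comp} proves the claim.

Given $m$, choose $x_k\in K_k$ for $k=m,m-1,\dots,1$, using the claim with $z=x_{k+1}+\dots+x_m$. Then $E_n(x_1+\dots+x_m)=\e_n$ for $n<N_m$. All these sums lie in the compact set $\sum_{k\ge1}(K_k\cup\{0\})$. Any limit point as $m\to\infty$ satisfies (\ref{B}). \hfill$\Box$

\begin{center}{\bf Proof of Theorem 4.}\end{center}

\begin{lemma}\label{stab}
For every $\e$ there are $\delta_n>0$ with the following property. If, for some chain, an element $x$ satisfies $|E_n(x)-\e_n|\le\delta_n$ for all $n$, then this chain realizes $\e$.
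\end{lemma}
{\em Proof.} Put $s_n=\e_n-\e_{n+1}$ and $L_n=8\e_n/s_n$. Suppose first that
$$E_{n+1}(x)\le\e_{n+1}+s_n/4,\qquad \Delta:=|E_n(x)-\e_n|\le s_n/4.$$
Take $y\in x+Y_{n+1}$ with $\|y\|\le\e_n-s_n/2$, and then $w\in x-y+Y_n$ with $\|w\|\le2\e_n$. The convex function $g(t)=E_n(x+tw)$ satisfies $g(0)-g(-1)\ge s_n/4$. Hence it takes the value $\e_n$ at a point with $|t|\le4\Delta/s_n$. Thus $E_n$ can be made exact by a correction from $Y_{n+1}$ of norm at most $L_n\Delta$.

Now define $\delta_N$ by
$$\delta_N\prod_{n\le N}(1+L_n)=\min(2^{-N},s_1/4,\dots,s_N/4),$$
and put $x_0=x$. Suppose that $x_{N-1}\in x+Y_N$ is exact for $n<N$. Make the above corrections for $n=N,N-1,\dots,1$. Each error met on the way, and the total displacement, is at most $\delta_N\prod_{n\le N}(1+L_n)$. So all the corrections are admissible. We obtain $x_N\in x+Y_{N+1}$, exact for $n\le N$, with $\|x_N-x_{N-1}\|\le2^{-N}$. The limit of $x_N$ satisfies (\ref{B}). \hfill$\Box$

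\medskip
The next lemma expresses the known property $(m_p)$ of quotients of $\ell_p$; cf.\ \cite{KW}.

\begin{lemma}\label{mp}
Let $X=\ell_p$, $1<p<\infty$, and let $z_i\to0$ weakly. Then the best approximants to $z_i$ from $Y_n$ tend weakly to zero, and for every $x$
$$E_n(x+z_i)^p=E_n(x)^p+E_n(z_i)^p+o(1).$$
\end{lemma}
{\em Proof.} We use the standard relation $\|x+z_i\|^p=\|x\|^p+\|z_i\|^p+o(1)$. Let $y_i$ be the best approximant to $x+z_i$. Along any subsequence on which $y_i$ converges weakly to some $y$,
$$E_n(x+z_i)^p=\|x-y\|^p+\|z_i-y_i+y\|^p+o(1)\ge\|x-y\|^p+E_n(z_i)^p+o(1).$$
This gives the lower estimate. For $x=0$ it also gives $y=0$, which is the first assertion. The upper estimate follows on adding the best approximants to $x$ and to $z_i$. \hfill$\Box$

\medskip
By Lemma \ref{fin} there is a bounded sequence $x_N$ with $E_n(x_N)=\e_n$ for $n<N$. Passing to a subsequence, write $x_N=x+z_N$ with $z_N\to0$ weakly. By Lemma \ref{mp},
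$$b_n:=\e_n^p-E_n(x)^p=\lim_N E_n(z_N)^p.$$
So $b_n$ is non-increasing and tends to zero. Put $\beta_n=b_n-b_{n+1}$.

Let $\beta_n>0$. The best approximants $y_N$ to $z_N$ from $Y_{n+1}$ are weakly null, and $E_n(y_N)\ge E_n(z_N)-E_{n+1}(z_N)$ is bounded away from zero for large $N$. Subtract from $y_N$ its best approximant from $Y_n$ and normalize. We get a weakly null sequence of vectors $w\in Y_{n+1}$ with
$$\|w\|^p=E_m(w)^p=\beta_n,\qquad m\le n.$$

Take $\rho_n>0$ with $\sum_{n\ge m}\rho_n\le\delta_m^p$ for all $m$. Put $w_n=0$ if $\beta_n=0$. Otherwise choose $w_n$, successively in $n$, so far along the above sequence that for all $m\le n$
$$\Bigl|E_m\Bigl(x+\sum_{i\le n}w_i\Bigr)^p-E_m\Bigl(x+\sum_{i<n}w_i\Bigr)^p-\beta_n\Bigr|\le\rho_n,
\qquad
\Bigl\|\sum_{i=m}^nw_i\Bigr\|^p\le\Bigl\|\sum_{i=m}^{n-1}w_i\Bigr\|^p+\beta_n+\rho_n.$$
By the second inequality, the series $x^*=x+\sum_iw_i$ converges. Since $w_i\in Y_m$ for $i<m$, the first one gives $|E_m(x^*)^p-\e_m^p|\le\delta_m^p$. Hence $|E_m(x^*)-\e_m|\le\delta_m$, and Lemma \ref{stab} completes the proof. \hfill$\Box$

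\section{Construction of the counterexamples}

Both constructions use spaces of sequences $x=(x_n)$ in which some coordinates are real numbers and the others are vectors of a Hilbert space. The chain is
\begin{equation}\label{chain}
Y_n=\{x:\ x_m=0\text{ for }m\ge n\}.
\end{equation}
Thus $E_n(x)$ is the infimum of the norm over all choices of the first $n-1$ coordinates.

A counterexample passes to every Banach space that contains $\overline{\bigcup Y_n}$ isometrically, since $E_n(f)\to0$ forces $f\in\overline{\bigcup Y_n}$. We use the following classical isometric embeddings (see \cite{AK}): $\ell_2$ embeds in $L_p$, and hence so does $\ell_p(\ell_2)$; $L_{3/2}$ embeds in $L_1$; every separable Banach space embeds in $C[0,1]$, and hence in $L_\infty$. In particular, it suffices to prove part I of Theorem 1 for $1<p<\infty$.

\begin{center}{\bf Proof of Theorem 1.}\end{center}

We treat all $1<p<\infty$ together; the case $p=2$ will give part II. The prescribed values of $E_n$ will force the vector coordinates to stay away from zero and to have a limiting direction. The space will leave no room for such a direction.

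\smallskip
{\sf Step 1. The space.} Put
$$\Psi(u,s,t)=\begin{cases}
(u^2+s^2)^{p/2},&p>2,\\
\bigl(u^2+(s+t)^2\bigr)^{p/2}+\bigl(u^2+(s-t)^2\bigr)^{p/2},&p<2,\\
u^2+(|u|+|s|)^2,&p=2.
\end{cases}$$
The function $\Psi^{1/p}$ is a seminorm on $\mathbf R^3$. It is even in each variable, and hence non-decreasing in $|u|$, $|s|$, $|t|$. For some $c_p>0$,
\begin{equation}\label{low}
\Psi(u,s,t)-\Psi(0,s,t)\ge c_pu^p\min(1,u),\qquad u\ge0,\quad |s|,|t|\le1.
\end{equation}
Let $W(u)=\Psi(u,1,1)-\Psi(0,1,1)$ and $U(u)=\Psi(u,0,1)-\Psi(0,0,1)$. As $u\to+0$, the orders of $(W,U)$ in the three cases are $(u^2,u^p)$, $(u^p,u^2)$ and $(u,u^2)$. Therefore
\begin{equation}\label{contrast}
U(8u)=o(W(u)),\qquad u\to+0.
\end{equation}

Put $\mu_n=\e_n^p-\e_{n+1}^p$ and
$$n_k=\min\{n:\e_n^p\le2^{-k}\},\qquad I_k=\{n:n_k<n<n_{k+1}\},\qquad M_k=\sum_{n\in I_k}\mu_n.$$
Since $\e_{n+1}/\e_n\to1$, we have $M_k\sim2^{-k-1}$. Fix $k_0\ge1$ such that $I_k\ne\emptyset$ for $k\ge k_0$; only these $k$ are used. Put $\pi_n=\mu_n/M_k$ for $n\in I_k$. Let $q=2^{-\sigma/(2p)}$ and $\lambda_k=\kappa2^{-k}q^k$, where $\kappa>0$. The hypothesis gives $\mu_n=O(\e_n^{p+\sigma})$, so
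\begin{equation}\label{scales}
\mu_{n_k}/\lambda_k=O(q^k),\qquad \lambda_k/M_k=O(q^k).
\end{equation}

Let $\{e_n\}$ be the standard basis of $\ell_2$, and let $H_k$ be the closed span of $\{e_n:n>n_k\}$. Consider sequences $x$ with $x_{n_k}=\eta_k\in H_k$, and with $x_n=t_n\in\mathbf R$ at all other places. Define
$$\xi_k=\eta_{k+1}+k^{-2}\sum_{n\in I_k}\sqrt{\pi_n}\,t_ne_n\in H_k,\qquad u_k=\|\eta_k-4\xi_k\|.$$
The two summands of $\xi_k$ are orthogonal. Let $X$ consist of the sequences for which
\begin{equation}\label{norm}
\|x\|^p=\|\eta_{k_0}\|^p+\sum_n\mu_n|t_n|^p+\sum_{k\ge k_0}A_k<\infty,\qquad
A_k=\lambda_k\sum_{n\in I_k}\sum_{m\in I_{k+1}}\pi_n\pi_m\Psi(u_k,t_n,t_m).
\end{equation}
Every term is the $p$-th power of a seminorm. Since $4\|\eta_{k+1}\|\le\|\eta_k\|+u_k$, all coordinates are continuous. Hence $X$ is a Banach space, and (\ref{chain}) is a chain in it.

For $p\ne2$, (\ref{norm}) is a countable sum of $p$-th powers of Hilbert seminorms. So $X$ embeds isometrically in $\ell_p(\ell_2)$.

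For $p=2$, (\ref{norm}) is the sum of a quadratic form $|x|^2$ and the expression
$$2\sum_k\lambda_ku_k\sum_{n\in I_k}\pi_n|t_n|\le\sum_k\lambda_k\Bigl(\sqrt\kappa\,u_k^2+\frac1{\sqrt\kappa}\sum_{n\in I_k}\pi_nt_n^2\Bigr)\le C\sqrt\kappa\,|x|^2,$$
where $C$ does not depend on $\kappa$. For small $\kappa$ we get $|x|\le\|x\|\le(1+\delta)|x|$. Moreover, $\|x\|^2$ is the sum of a convex function and the square of an equivalent Hilbert norm, namely $\|\eta_{k_0}\|^2+\sum\mu_nt_n^2+\sum\lambda_ku_k^2$. So $X$ is uniformly convex. For part II we take the subspace $\overline{\bigcup Y_n}$, which is a separable Hilbert space in the norm $|\cdot|$.

\smallskip
Suppose now that $x\in X$ and $E_n(x)=\e_n$ for all large $n$. Put $r_k=\|\eta_k\|$. Below, $k$ is sufficiently large and the constants $C$ do not depend on $k$.

\smallskip
{\sf Step 2. We have $|t_n|\le1$ for $n\in I_k$.}
Let $x'$ agree with $x$ from place $n$ on. Change the sign of $t_n$ and of the $e_n$-component of each vector coordinate of $x'$. This preserves each term of (\ref{norm}) and all coordinates after place $n$. Let $x''$ be the mean of $x'$ and the reflected sequence. Its $n$-th coordinate is zero, so by convexity
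$$E_{n+1}(x)^p\le\|x''\|^p\le\|x'\|^p-\mu_n|t_n|^p.$$
Taking the infimum over $x'$, we get $\mu_n|t_n|^p\le\e_n^p-\e_{n+1}^p=\mu_n$.

\smallskip
{\sf Step 3. The vector $\eta_k$ almost solves a minimum problem.} Put
$$W_k(u)=\sum_{n\in I_k}\sum_{m\in I_{k+1}}\pi_n\pi_m\bigl[\Psi(u,t_n,t_m)-\Psi(0,t_n,t_m)\bigr],$$
$$U_k(u)=\sum_{m\in I_k}\pi_m\bigl[\Psi(u,0,t_m)-\Psi(0,0,t_m)\bigr].$$
The function $W_k$ is convex, vanishes at $0$ and satisfies the lower bound in (\ref{low}). In particular,
\begin{equation}\label{cvx}
W_k(u)-W_k(u-r)\ge\frac ru\,W_k(u)\ge W_k(r),\qquad0<r\le u.
\end{equation}

Keep the coordinates of $x$ after place $n_k$, put an arbitrary $\eta\in H_k$ at place $n_k$, and take the infimum of (\ref{norm}) over the preceding coordinates. The result is
$$\text{const}+\lambda_k\bigl[W_k(\|\eta-4\xi_k\|)+V_k(\eta)\bigr],$$
where
$$\lambda_kV_k(\eta)=\inf\Bigl(\|\eta_{k_0}\|^p+\sum_{n<n_k}\mu_n|t_n|^p+\sum_{i<k}A_i\Bigr)-\lambda_{k-1}\sum_{m\in I_k}\pi_m\Psi(0,0,t_m).$$
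The function $V_k$ is non-negative and convex. An orthogonal transformation of $H_k$, extended by the identity on $H_k^\perp$, preserves $H_i$ for $i<k$ and fixes $e_n$ for $n<n_k$. Hence $V_k$ depends only on $\|\eta\|$, and is therefore non-decreasing in $\|\eta\|$. We write it as $V_k(\|\eta\|)$. Taking all the preceding coordinates equal to zero gives
$$0\le V_k(r)\le(2/q)\,U_k(4r).$$

Since $E_{n_k}(x)^p-E_{n_k+1}(x)^p=\mu_{n_k}$, we obtain from (\ref{scales})
\begin{equation}\label{min}
W_k(u_k)+V_k(r_k)\le W_k(\|\eta-4\xi_k\|)+V_k(\|\eta\|)+Cq^k,\qquad\eta\in H_k.
\end{equation}
Let $\eta$ be the point at distance $r$ from $\eta_k$ on the segment joining $\eta_k$ to $4\xi_k$. Then
\begin{equation}\label{move}
W_k(u_k)-W_k(u_k-r)\le(2/q)\,U_k(4r_k+4r)+Cq^k,\qquad0<r\le u_k.
\end{equation}
If $u_k\ge1+r_k$, take $r=1+r_k$. By (\ref{low}) and (\ref{cvx}) we get $c_pru_k^{p-1}\le Cr^p$. So in all cases
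\begin{equation}\label{crude}
u_k\le C(1+r_k),\qquad r_{k+1}\le\|\xi_k\|\le C(1+r_k).
\end{equation}

{\sf Step 4. If $r_k\le1$, then $|t_n|$ is close to $1$ on average.}
Let $T$ be the sum of the terms $\mu_n|t_n|^p$, $n>n_{k+1}$, and $A_i$, $i>k$, in (\ref{norm}). Then $E_{n_{k+1}}(x)^p\ge T$. Replacing the first $n_k$ coordinates of $x$ by zeros gives
$$E_{n_k+1}(x)^p\le T+\sum_{n\in I_k}\mu_n|t_n|^p+C\lambda_k(1+\|\xi_k\|^p).$$
Since $E_{n_k+1}(x)^p-E_{n_{k+1}}(x)^p=M_k$, Step 2, (\ref{scales}) and (\ref{crude}) yield
$$\sum_{n\in I_k}\pi_n(1-|t_n|)\le\sum_{n\in I_k}\pi_n(1-|t_n|^p)\le Cq^k(1+r_k)^p.$$
If $r_k\le1$, then $r_{k+1}\le C$. So the left-hand side is at most $Cq^k$ both for $I_k$ and for $I_{k+1}$. As $\Psi$ is even in each variable and Lipschitz on bounded sets, $r_k\le1$ implies
\begin{equation}\label{ideal}
|W_k-W|+|U_k-U|\le Cq^k\ \text{ on }[0,8],\qquad \|\xi_k\|\ge\tfrac12k^{-2}.
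\end{equation}

{\sf Step 5. The numbers $r_k$ stay away from zero.}
By (\ref{contrast}) there is $\rho\in(0,1)$ with $(2/q)U(8r)\le\frac12W(r)$ for $0<r\le\rho$. Suppose that $r_k\le\rho$ for some large $k$, and put $r=\max(r_k,k^{-3})\le\rho$.

If $u_k\ge r$, then (\ref{cvx}), (\ref{move}) and (\ref{ideal}) give $W(r)\le\frac12W(r)+Cq^k$. This is impossible for large $k$, since $W(r)\ge c_pk^{-3(p+1)}$. Hence $u_k<r$, and
$$4\|\xi_k\|\le r_k+u_k\le2r_k+k^{-3}\le2r_k+\|\xi_k\|.$$
Thus
$$\max\bigl(r_{k+1},\tfrac12k^{-2}\bigr)\le\|\xi_k\|\le\tfrac23r_k.$$
In particular $r_{k+1}\le\rho$, so the argument can be repeated. It gives $\frac12(k+m)^{-2}\le(2/3)^m$ for all $m$, which is false. Therefore $r_k>\rho$ for all large $k$.

\smallskip
{\sf Step 6. The directions of $\eta_k$ converge.}
Let $\eta$ be the orthogonal projection of $\eta_k$ onto the line $\mathbf R\xi_k$, and let $u'=\|\eta-4\xi_k\|\le u_k$. Since $\|\eta\|\le r_k$, (\ref{cvx}) and (\ref{min}) give $W_k(u_k-u')\le Cq^k$. By (\ref{low}), $u_k-u'\le Cq^{k/(p+1)}$. Using (\ref{crude}) and $r_k>\rho$, we obtain
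$$\|\eta_k-\eta\|^2=u_k^2-u'^2\le2u_k(u_k-u')\le Cr_k^2\,q^{k/(p+1)}.$$
So the angle between the lines $\mathbf R\eta_k$ and $\mathbf R\xi_k$ decreases exponentially. The angle between $\xi_k$ and $\eta_{k+1}$ is at most $k^{-2}/\rho$, by Steps 2 and 5.

The sum of all these angles is finite. Hence, with suitable signs, the unit vectors $\pm\eta_k/r_k$ converge in norm. Their limit is a unit vector in $\bigcap_kH_k=\{0\}$. This contradiction proves Theorem 1. \hfill$\Box$

\begin{center}{\bf Proof of part II of Theorems 2 and 3.}\end{center}

Here we need a construction that tolerates errors of a fixed relative size. Let $\mathcal H=\ell_2(\ell_2)$. For $y=(y^1,y^2,\dots)\in\mathcal H$ put $|y|_i=(\sum_{l\ge i}\|y^l\|^2)^{1/2}$. Define a map $F$ from the Hilbert sum $\ell_2\oplus\mathcal H$ to $\mathcal H$ by $F(0,y)=0$ and, for $t\ne0$,
$$F(t,y)=\bigl(\sqrt{\tau_{i-1}-\tau_i}\;t\bigr)_{i\ge1},\qquad
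\tau_0=1,\quad\tau_i=\min\bigl(1,\,4|y|_i^2/\|t\|^2\big)\quad(i\ge1).$$
Then $F(\alpha w)=\alpha F(w)$ for all real $\alpha$, and
\begin{equation}\label{F}
\|F(t,y)\|=\|t\|,\qquad|F(t,y)|_{i+1}=\min(\|t\|,\,2|y|_i).
\end{equation}

The map $F$ is uniformly continuous on bounded sets. Indeed, regard the probability vector $(\tau_{i-1}-\tau_i)_{i\ge1}$ as a function of the numbers $b_l=4\|y^l\|^2/\|t\|^2$. If one $b_l$ increases by $\Delta$, then $\tau_l-\tau_{l+1}$ increases by at most $\Delta$ and no other entry increases. So this function is $2$-Lipschitz from $\ell_1$ to $\ell_1$. Since $(\sqrt a-\sqrt b)^2\le|a-b|$, the assertion follows where $\|t\|$ is bounded below. For small $\|t\|$ it follows from (\ref{F}).

\begin{lemma}\label{G}
There are a norm $G(z,w)$ on $\mathcal H\times(\ell_2\oplus\mathcal H)$ and a constant $c_0\in(0,1]$ such that
$$\max(\|z\|,\|w\|)\le G(z,w)\le\|z\|+2\|w\|,\qquad G(F(w),w)=\|w\|,$$
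and such that $0<\|w\|\le3$ and $G(z,w)\le\|w\|+c_0$ imply $\|z-F(w)\|\le1/4$.
\end{lemma}
{\em Proof.} Put
$$G(z,w)=\inf\Bigl\{\sum_j\|w_j\|+\Bigl\|z-\sum_jF(w_j)\Bigr\|:\ w=\sum_jw_j\Bigr\},$$
where the sums are finite. This is a norm, and the displayed properties follow from $\|F(w)\|\le\|w\|$.

For the last assertion, take a decomposition with $w_j\ne0$ for which the expression under the infimum is at most $\|w\|+2c_0$. Put $\Lambda=\sum\|w_j\|\le5$, $v_j=w_j/\|w_j\|$ and $v=w/\|w\|$. Then
$$\Bigl\|z-\sum_jF(w_j)\Bigr\|\le2c_0,\qquad\sum_j\|w_j\|\,\|v_j-v\|^2=2(\Lambda-\|w\|)\le4c_0.$$
By uniform continuity, $\|F(v_j)-F(v)\|\le\frac1{40}+C\|v_j-v\|^2$ with an absolute constant $C$. Hence
$$\|z-F(w)\|\le2c_0+\frac\Lambda{40}+4Cc_0+(\Lambda-\|w\|)\le\frac18+4(C+1)c_0.$$
It remains to take $c_0$ small. \hfill$\Box$

\begin{lemma}\label{rob}
Let $n_{k+1}\ge n_k+2$ and $0<a_{k+1}\le a_k/4$ for $k\in\mathbf N$. There is a chain in $L_\infty$ for which no $x$ satisfies
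\begin{equation}\label{window}
a_k\le E_{n_k+1}(x)\le E_{n_k}(x)\le a_k+c_0a_{k+1}\quad\text{for all large }k.
\end{equation}
\end{lemma}
{\em Proof.} Consider sequences with $x_{n_k}=y_k\in\mathcal H$ and real coordinates elsewhere. Regard $t_k=(x_n)_{n_k<n<n_{k+1}}$ as a vector of $\ell_2$. With $\theta_k=a_{k+1}/a_k$, put
$$\Gamma_k=(1-\theta_k)\|t_k\|+G\bigl(\theta_ky_k,(\theta_kt_k,y_{k+1})\bigr),\qquad
g_k=(1-\theta_k)\|t_k\|+\|(\theta_kt_k,y_{k+1})\|.$$
Then $\Gamma_k\ge g_k\ge\max(\|t_k\|,\|y_{k+1}\|)$ and $\Gamma_k\ge\theta_k\|y_k\|$. Let $\|x\|$ be the supremum of all $\Gamma_k$ and of $|x_n|$, $n<n_1$. The sequences of finite norm form a Banach space, and the closed union of the chain (\ref{chain}) is separable. So it suffices to exclude (\ref{window}) in this space.

For $k\ge2$ we have
$$E_{n_k}(x)\ge\max\Bigl(\|y_k\|,\ \sup_{i\ge k}\Gamma_i\Bigr),\qquad
E_{n_k+1}(x)=\max\Bigl(g_k,\ \sup_{i>k}\Gamma_i\Bigr).$$
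The lower bounds are clear. For the upper bound in the second relation, replace $y_k$ by $F(t_k,y_{k+1}/\theta_k)$ and all preceding coordinates by zeros. Then $\Gamma_k$ becomes $g_k$, $\Gamma_{k-1}$ becomes $\|t_k\|\le g_k$, and the earlier terms vanish.

Assume (\ref{window}), and let $k$ be large. Then $\|y_{k+1}\|$ and $\sup_{i>k}\Gamma_i$ are at most $2a_{k+1}\le a_k/2$. Hence
$$g_k=E_{n_k+1}(x)\in[a_k,2a_k],\qquad\Gamma_k-g_k\le c_0a_{k+1}.$$
Since $\|t_k\|\le g_k\le\|t_k\|+\|y_{k+1}\|$, we also have $a_k/2\le\|t_k\|\le2a_k$. Put $z_k=y_k/a_k$ and $w_k=(t_k/a_k,z_{k+1})$. Then $0<\|w_k\|\le3$ and
$$G(z_k,w_k)-\|w_k\|=(\Gamma_k-g_k)/a_{k+1}\le c_0.$$
Lemma \ref{G} and (\ref{F}) now show that, for all $k$ beyond some $k_1$ and all $i$,
$$|z_k|_1\ge\tfrac14,\qquad|z_k|_{i+1}\ge\min\bigl(\tfrac12,\,2|z_{k+1}|_i\bigr)-\tfrac14.$$
By induction on $i$, $|z_k|_i\ge1/4$ for all $i$ and all $k>k_1$. This is impossible, since $|z_k|_i\to0$ as $i\to\infty$. \hfill$\Box$

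\medskip
We prove both theorems with $c=c_0/8$.

\smallskip
{\sf Theorem 3, part II.} Since $\e_{n+1}/\e_n\to1$, we can choose $n_k$ such that $a_k=\e_{n_k+1}$ satisfies the hypotheses of Lemma \ref{rob} and $a_{k+1}/a_k\to1/5$. For large $k$ we have $(1+c)\e_{n_k}\le a_k+c_0a_{k+1}$. So the inequalities $\e_n\le E_n(f)\le(1+c)\e_n$ would imply (\ref{window}). \hfill$\Box$

\smallskip
{\sf Theorem 2, part II.} Write $n\prec N$ if
$$n\le N-2,\qquad\e_{n+1}\ge4\e_N,\qquad\e_n-\e_{n+1}\le4c\,\e_N.$$
Every large $N$ has a predecessor $n\prec N$. Indeed, let $N'\le N$ be the least index with $\e_{N'}<4\e_N$. It tends to infinity with $N$. Since $\gamma(\e)<c$, there is $n\le N'-2$ with $\e_n-\e_{n+1}\le c\,\e_{N'}$, and then $n\prec N$.

Choose one predecessor for each large $N$. We obtain an infinite forest with finitely many roots. Each $n$ has finitely many successors, because $\e_n-\e_{n+1}>0$. By K\"onig's lemma there is an infinite sequence $n_1\prec n_2\prec\cdots$.

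Put $a_k=\e_{n_k+1}$. Then $a_{k+1}\le a_k/4$ and $\e_{n_k}\le(1+c)a_k\le2a_k$ for every $k$. Consequently,
$$\e_{n_k}-a_k\le4c\,\e_{n_{k+1}}\le8c\,a_{k+1}=c_0a_{k+1}.$$
Thus (\ref{B}) would imply (\ref{window}), and Lemma \ref{rob} applies. \hfill$\Box$

\section{Corollaries}

Say that $X$ has the {\it Bernstein property} if every chain in $X$ realizes every sequence strictly decreasing to zero.

\begin{con}
Let $1\le p\le\infty$. The space $L_p$ has the Bernstein property if and only if $p=2$. The space $\ell_p$ has it if and only if $1<p<\infty$.
\end{con}
By (B) and Theorems 1 and 4, only $\ell_1$ and $\ell_\infty$ remain. Let $X$ be the separable space of Theorem 1, part II. It embeds isometrically in $\ell_\infty$. It is also isometric to a quotient of $\ell_1$, and passing to the preimages of the $Y_n$ preserves all distances.

\smallskip
Let $\Phi_\alpha$ be the class of majorants used in \cite{ST}: $\omega$ is non-decreasing on $(0,\pi]$, $\omega(+0)=0$, and $\delta^{-\alpha}\omega(\delta)$ is non-increasing.

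\begin{con}
Let $\alpha>0$, and let $\omega\in\Phi_\alpha$ be strictly increasing.
\\
{\bf I.} For every chain there is an $f$ with $\omega(1/n)\le E_n(f)\le3\,\omega(1/n)$.
\\
{\bf II.} For $p\ne2$ there is a chain in $L_p$ that does not realize $\{\omega(1/n)\}$.
\\
{\bf III.} There is a chain in $L_\infty$ such that $E_n(f)/\omega(1/n)$ does not tend to a finite positive limit for any $f$.
\end{con}
Indeed, $\e_n=\omega(1/n)$ satisfies $1-\e_{n+1}/\e_n\le\alpha/n\le\alpha(\e_n/\e_1)^{1/\alpha}$. So Theorems 1 and 3 apply.

\begin{con}
If $\liminf\e_{n+1}/\e_n$ is sufficiently close to $1$, then some chain in $L_\infty$ does not realize $\e$. In particular, this holds for $\e_n=\theta^n$ when $\theta<1$ is close to $1$.
\end{con}
It suffices to take $n=N-2$ in the definition of $\gamma(\e)$.

\section{Remarks}

1. For $\e_n=\theta^n$ we have $\gamma(\e)=(1-\theta)/\theta^2$, and part I of Theorem 2 gives the same range $\theta<1/2$ as (C). In general the two conditions differ. Condition (C) forces geometric decay at all large indices. Our condition requires only a sufficiently deep drop at infinitely many indices, which may be arbitrarily sparse.

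\smallskip\noindent
2. The chains in part I of Theorem 1 are specially constructed, and their union need not be dense in $L_p$. We make no claim of failure for angles or for entire functions. Part II shows that assuming density does not restore Bernstein's theorem.

\smallskip\noindent
3. Corrections of the form (\ref{push}), made in decreasing order of $n$, go back to Bernstein \cite{Be}. The mechanism of Section 4 was suggested by S.~Kakutani's fixed-point-free map of the Hilbert ball \cite{Ka}. In our spaces an element with the prescribed approximations would give an infinite backward orbit, up to small errors, of maps of this kind. Orbits of every finite length exist, in accordance with Lemma \ref{fin}, but infinite ones do not.

\smallskip\noindent
4. By Theorem 3, the best constant that can replace $8$ in (\ref{K}) lies between $1+c$ and $3$. We have not found its exact value, and Theorem 2 does not decide the case $c\le\gamma(\e)\le2$. All results are stated for real spaces.

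\end{document}
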